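\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\eHB}{\epsilon_{HB}}
\newcommand{\ePB}{\epsilon_{PB}}
\newcommand{\eIPB}{\epsilon_{IPB}}

\begin{document}

\title{Basin stability of steady states in large oscillator networks:\\ a step law, a Gaussian law and a critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically the basin stability of the steady states of mean-field coupled Duffing-Holmes oscillators, which had been estimated by sampling. On complete graphs and on all sufficiently good expanders, including Erd\H{o}s-R\'enyi graphs whose mean degree grows faster than $\log N$, basin stability tends to a step function of the coupling strength as the size $N$ grows. Below a pitchfork threshold, oscillation death attracts all but an exponentially small fraction of the initial states. Above it, two homogeneous states attract exactly one half each, until amplitude death becomes globally attracting. On the complete graph we resolve the step. The imbalance between the two final clusters obeys a central limit theorem, the transition has width $N^{-1/3}$, and inside this window the basin stability of oscillation death converges to a curve $\operatorname{erf}(C\theta^{3/2})$, where $\theta$ is the rescaled distance to the threshold.
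\end{abstract}

\section*{Introduction}

Coupling can bring oscillators to rest in several ways. In amplitude death (AD) all units stop at a common equilibrium of the isolated system \cite{ad}. In oscillation death (OD) they stop at different positions \cite{od}. Mean-field coupling also creates non-trivial homogeneous steady states (NHSS). These outcomes can coexist, and eigenvalues do not tell us which one a typical initial state reaches. Basin stability (BS) \cite{menck}, the probability of reaching a state from random initial data, does.

Rakshit, Bera, Majhi, Hens and Ghosh \cite{src} studied this question for Duffing-Holmes and Lorenz networks. They proved a local criterion for the stabilization of a saddle on the complete graph and estimated BS by Monte Carlo integration. They observed that the BS of OD declines gradually with the coupling, that two NHSS then share the phase space, and that AD finally takes over. For first-order bistable units with global coupling, Zanette \cite{zan} had located the fold at which two-cluster states with given proportions disappear. He left open which proportions the dynamics selects.

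Rigorous results on basin volumes in large networks mostly concern phase oscillators. Expander graphs synchronize from almost every initial state \cite{abd}. On a ring, the basins of twisted states were conjectured to follow a Gaussian law \cite{wsg}. A partly rigorous derivation is given in \cite{gro1}, and Groisman \cite{gro2} proved the law for monotone couplings, where the winding number is conserved. For deterministic mean-field dynamics, central limit theorems are available for smooth observables at fixed times \cite{due}. The final cluster size is a different kind of quantity: it is not conserved, it is discontinuous in the initial data, and it is decided in infinite time.

In this work we prove the large-network behaviour of BS for the Duffing-Holmes model of \cite{src}. On well-connected graphs the gradual decline of OD turns out to be a finite-size effect. For global coupling we find the distribution of the final cluster sizes, the width of the transition and its limiting shape. To our knowledge these three laws are new for globally coupled bistable units. All proofs are in the Methods section, and no simulations are used.

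\section*{Results}

Consider an undirected graph on $N\ge2$ nodes with adjacency matrix $A$. Put
\[
P_{ij}=\frac{A_{ij}+\delta_{ij}}{\deg(i)+1},\qquad
\pi_i=\frac{\deg(i)+1}{\sum_j(\deg(j)+1)},\qquad
\av f=\sum_i\pi_if_i,\qquad \|f\|^2=\av{|f|^2}.
\]
The stochastic matrix $P$ is self-adjoint for this norm. Let $\lambda$ be its norm on $\{f:\av f=0\}$, and let $N_{\rm eff}=1/\sum_i\pi_i^2$. On the complete graph $\lambda=0$ and $N_{\rm eff}=N$.

\subsection*{Duffing-Holmes oscillators}

With $z_i=(x_i,y_i)$, the network of \cite{src} is
\begin{equation}\label{net}
\dot z_i=F(z_i)+g\,(Pz)_i,\qquad F(x,y)=\big(y-\epsilon x,\ x-x^3-(b+\epsilon)y\big),\qquad g=\epsilon Q .
\end{equation}
Here $b\in\mathbb R$ and $0<Q<1$ are fixed, and $\epsilon>0$ is the coupling strength. The initial states $Z_i$ are independent and uniform on a closed rectangle $R$ centred at the origin with sides parallel to the axes ($R=[-5,5]^2$ in \cite{src}). We use the abbreviations
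\begin{gather*}
\mu=\epsilon-g,\qquad \gamma=b+2\epsilon,\qquad \gamma_0=b+2\mu,\qquad a=1-b\epsilon-\epsilon^2,\qquad a_0=1-b\mu-\mu^2,\\
\kappa=a_0-a=g(\gamma_0+g),\qquad \Delta=2a-\kappa=2-(2+Q)b\epsilon-(2+2Q-Q^2)\epsilon^2 .
\end{gather*}
Throughout, $\epsilon>\eHB:=\max\{0,-b/(2-2Q)\}$, so that $\gamma_0>0$ and $\kappa>0$. Let $\ePB$ and $\eIPB$ be the positive values of $\epsilon$ at which $\Delta$ and $a_0$ vanish. They are the bifurcation points found in \cite{src} for two oscillators, and $\ePB<\eIPB$.

The homogeneous equilibria are the origin and, when $a_0>0$, the two NHSS $z_i\equiv\pm(\alpha,\mu\alpha)$ with $\alpha=\sqrt{a_0}$. We write $\BS_\pm$ for the probabilities of converging to the NHSS, and $\BS_{OD}$ for the probability of converging to an inhomogeneous equilibrium.

\begin{theorem}[Step law]\label{T1}
Let $\epsilon>\eHB$. On every graph, every solution of \eqref{net} converges to an equilibrium. There are positive constants $\lambda_0,c,C$, depending only on $b,Q,\epsilon,R$, such that:
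\begin{enumerate}
\item[(i)] if $\epsilon<\ePB$ and $\lambda\le\lambda_0$, then $\BS_{OD}\ge1-Ce^{-cN_{\rm eff}}$;
\item[(ii)] if $\ePB<\epsilon<\eIPB$ and $\lambda\le\lambda_0$, then $\BS_+=\BS_-=\frac12$ exactly;
\item[(iii)] if $\epsilon\ge\eIPB$, then on every graph every solution converges to the origin.
\end{enumerate}
\end{theorem}

In case (i) the NHSS are linearly stable, yet they are almost never reached. On the complete graph, (ii) holds for every $N\ge2$.

\subsection*{Global network of Duffing-Holmes oscillators}

Now let the graph be complete, and assume $\eHB<\ePB$. The imbalance of the final state is
\[
q_\infty=\frac1N\sum_i\operatorname{sign}x_i(\infty).
\]
Its law is described by the planar flow $\varphi_t$ of $\dot z=F(z)$. For $a>0$ this flow has a saddle at $0$ and sinks at $\pm p$, where $p=(\sqrt a,\epsilon\sqrt a)$. Let $\Sigma$ be the stable manifold of the saddle. Let $S=\pm1$ on the basin of $\pm p$ and $S=0$ on $\Sigma$, and let $\mathbf n$ be the unit normal of $\Sigma$ pointing into $\{S=1\}$. For $Z$ uniform on $R$, let $\varrho_t$ be the density of $\varphi_tZ$. Define
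\[
K(t,\tau)=\E\,D\varphi_{t-\tau}(\varphi_\tau Z),\qquad w(t)=2\int_\Sigma\varrho_t\,\mathbf n\,d\ell ,
\]
where $\ell$ is arc length. Finally, define $V_z$, $\psi$ and $\sigma$ by
\begin{equation}\label{psi}
\begin{gathered}
V_z(t)=\varphi_tz+g\int_0^tK(t,\tau)V_z(\tau)\,d\tau,\\
\psi(z)=S(z)+g\int_0^\infty w(t)\cdot V_z(t)\,dt,\qquad \sigma^2=\E\,\psi(Z)^2 .
\end{gathered}
\end{equation}
The first term of $\psi$ is the well that a unit would choose if the mean field vanished. The second counts the other units that it pushes across $\Sigma$.

\begin{theorem}[Gaussian law]\label{T2}
For $\eHB<\epsilon\le\ePB$ we have $0<\sigma<\infty$. For fixed $\epsilon\in(\eHB,\ePB)$, the variable $\sqrt N\,q_\infty$ converges in law to a centred normal variable with variance $\sigma^2$.
\end{theorem}

Thus the OD states with $\sqrt Nq_\infty$ in a given interval have a total BS that converges to the Gaussian measure of that interval.

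\begin{theorem}[Critical window]\label{T3}
Let $\epsilon_N\to\ePB$ with $N^{1/3}\Delta(\epsilon_N)\to\theta\in\mathbb R$, and put $\theta_+=\max\{\theta,0\}$. Then
\begin{equation}\label{erf}
\lim_{N\to\infty}\BS_{OD}=\operatorname{erf}\left(\frac1{\sqrt2\,\sigma}\Big(\frac{\theta_+}{6a}\Big)^{3/2}\right),
\end{equation}
where $a$ and $\sigma$ are evaluated at $\ePB$. Moreover $\BS_+=\BS_-=(1-\BS_{OD})/2$.
\end{theorem}

Since $\Delta$ has a simple zero at $\ePB$, the window has width $N^{-1/3}$ in $\epsilon$. The exponent comes from comparing two quantities. The initial transient produces an imbalance of order $N^{-1/2}$, and a two-cluster state survives only up to an imbalance of about $(\Delta/6a)^{3/2}$.

\subsection*{Random networks of Duffing-Holmes oscillators}

Consider Erd\H{o}s-R\'enyi graphs with mean degree $\bar d$, where $\bar d/\log N\to\infty$. With probability tending to one, all degrees are $(1+o(1))\bar d$, and $A-\E A$ has operator norm $O(\sqrt{\bar d\log N})$ \cite{oli}. Hence $\lambda\to0$ and $N_{\rm eff}\sim N$. Theorem~\ref{T1} then shows that for $\eHB<\epsilon<\eIPB$, $\epsilon\ne\ePB$,
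\[
\BS_{OD}\longrightarrow\mathbf 1\{\epsilon<\ePB\}\quad\text{in probability.}
\]
Random $d$-regular graphs satisfy $\lambda\le(2\sqrt{d-1}+1+o(1))/(d+1)$ with probability tending to one \cite{fri}. They therefore have the same limit at each such $\epsilon$, once the fixed degree $d$ is large enough.

\subsection*{Lorenz oscillators}

The analogue of Theorem~\ref{T1}(iii) holds for the second model of \cite{src}. In this subsection only, $\sigma,r,b>0$ are the Lorenz parameters and $z_i$ is the third coordinate. With $L=\epsilon I-gP$ and products taken componentwise, the network is
\[
\dot x=\sigma(y-x)-Lx,\qquad \dot y=rx-y-xz-Ly,\qquad \dot z=xy-bz .
\]
\emph{On every graph, all solutions converge to the origin if $(\sigma+\mu)(1+\mu)\ge r\sigma$.} Equality here is the local threshold of \cite{src}.

To see this, use the classical Lyapunov function \cite{spa}, averaged over the nodes. Since $L\ge\mu$,
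\[
\tfrac12\tfrac d{dt}\big\langle\tfrac r\sigma x^2+y^2+z^2\big\rangle\le-\tfrac r\sigma(\sigma+\mu)\|x\|^2+2r\av{xy}-(1+\mu)\|y\|^2-b\|z\|^2\le0 .
\]
An orbit on which the derivative vanishes has $z=0$ and $(1+\mu)y=rx$. Then $xy=0$, so the orbit is the origin, and LaSalle's principle applies.

\section*{Discussion}

In large, well-connected Duffing-Holmes networks, the coexistence of OD and NHSS is almost invisible to random initial data. The BS of OD stays close to one until the window of Theorem~\ref{T3} is reached. A declining BS can signal the loss of OD in small networks, as in \cite{src}. Under global coupling, the range of $\epsilon$ in which this signal appears shrinks like $N^{-1/3}$.

The results have limits. The constant $\lambda_0$ is not explicit, and we make no claim about the random graphs of mean degree about $10$ simulated in \cite{src}. Theorem~\ref{T2} gives convergence in law, not the volume of each individual basin. The variance is given by \eqref{psi} but is not evaluated numerically. Theorems~\ref{T2} and \ref{T3} are proved for the complete graph only, and the multistable regime of the Lorenz network is not treated.

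\section*{Methods}

The letters $c,C$ denote positive constants that do not depend on the graph and may change from line to line. A subscript $\delta$ marks dependence on a small auxiliary exponent $\delta$. A forcing $u(t)$ is piecewise continuous, and $\Phi^u_t$ is the solution map of $\dot z=F(z)+u(t)$ from time $0$.

\subsection*{Gradient structure}

Put $L=\epsilon I-gP$. Eliminating $y=\dot x+Lx$ from \eqref{net} gives
\begin{equation}\label{second}
\ddot x+(b+2L)\dot x+x^3-Bx=0,\qquad B=I-bL-L^2 .
\end{equation}
Since $L\ge\mu>-b/2$, we have $b+2L\ge\gamma_0$ and $B\le a_0$. Also $B=aI+g\gamma P-g^2P^2$, so
\begin{equation}\label{B}
\|Bf-af-\kappa\av f\|\le C\lambda\|f\| .
\end{equation}
The energy $\mathcal E=\frac12\|\dot x\|^2+\frac14\av{x^4}-\frac12\av{x\,Bx}$ satisfies $\dot{\mathcal E}\le-\gamma_0\|\dot x\|^2$. Call an equilibrium \emph{weakly stable} if $3\operatorname{diag}(x^2)-B\ge0$.

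\begin{lemma}\label{L1}
(a) There is a compact convex set $\Omega\subset\mathbb R^2$, independent of the graph and containing the $1$-neighbourhood of $R$, such that $\Omega^N$ is forward invariant and contains all equilibria. The set $\Omega$ is also invariant under $\Phi_t^u$ whenever $u$ takes values in $g\Omega$.

(b) Every solution converges to an equilibrium, and almost every solution converges to a weakly stable one.
\end{lemma}

\begin{proof}
(a) We use a convex invariant region, as in \cite{ccs}. Let $v=y+bx/2$ and $W=x^4/4+v^2/2$. Then
\[
\nabla W\cdot(F(z)+gz)=-\tfrac{\gamma_0}2(x^4+v^2)+(1+b^2/4)xv,
\]
which is negative on $\{W\ge W_0\}$ for large $W_0$. By convexity, $\nabla W(z)\cdot(z'-z)\le0$ when $W(z')\le W(z)$. Hence $\nabla W(z)\cdot(F(z)+gz')<0$ whenever $W(z)\ge\max\{W_0,W(z')\}$. Apply this with $z'=u/g$, or with $z'=(Pz)_i$ at a node where $W$ is largest. This proves (a) for $\Omega=\{W\le W_0\}$, and it shows that all solutions are bounded.

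(b) Modulo the equations $x_i^3=(Bx)_i$, every polynomial reduces to one of degree at most two in each variable. So there are at most $3^N$ equilibria, and LaSalle's principle gives convergence. Suppose that $H=3\operatorname{diag}(x^2)-B$ has a negative eigenvalue. Then the least eigenvalue of $\zeta^2+\zeta(b+2L)+H$ vanishes for some $\zeta>0$, so the linearization has a positive eigenvalue. By the centre-stable manifold theorem, the basin of such an equilibrium has measure zero.
\end{proof}

The next lemma is a stability version of the two-cluster fold computed in \cite{zan}.

\begin{lemma}\label{L2}
Let $\nu$ be a probability measure with mean $m$, supported on the real roots of $x^3-ax=\kappa m$. Suppose that
\begin{equation}\label{stab}
\int(3x^2-a)f^2\,d\nu\ge\kappa\Big(\int f\,d\nu\Big)^2\quad\text{for all }f .
\end{equation}
Then either $\nu$ is a point mass, or it has two atoms $n+d>0>n-d$, with weights $(1\pm q)/2$, and
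\[
d^2=a-3n^2,\qquad \kappa qd=n(\Delta-8n^2),\qquad 20n^2\le\Delta .
\]
In the second case $\Delta\ge0$, and $|q|\le(1+o(1))(\Delta/6a)^{3/2}$ as $\epsilon\to\ePB$.
\end{lemma}

\begin{proof}
Taking for $f$ the indicator of an atom shows that $3x^2-a>0$ at each atom. A cubic has at most two such roots. If both occur, write them as $n\pm d$ with $d>0$. The difference of their equations gives $d^2=a-3n^2$. The sum gives $2n(a-4n^2)=\kappa(n+qd)$, which is the second identity. The slopes $3x^2-a$ at the two atoms are $2d(d\pm3n)$, so $3|n|<d$ and $n^2<a/12$.

Now take $f=1/(3x^2-a)$ in \eqref{stab}. This gives $\kappa(d-3nq)\le2d(d^2-9n^2)$. Multiplying by $d$ and using the two identities, we get
\[
\Delta\ge24n^2(1-2n^2/a)\ge20n^2 .
\]
Therefore $\kappa|q|d=|n|(\Delta-8n^2)\le\frac23\Delta\sqrt{\Delta/24}$. As $\Delta\to0$ we have $\kappa d=(2+o(1))a^{3/2}$, and the last claim follows.
\end{proof}

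For $a>0$ let $J=DF(p)=DF(-p)$. It has trace $-\gamma$ and determinant $2a$. The matrix $J+gI$ has trace $-\gamma_0$ and determinant $\Delta$, so it is stable exactly when $\Delta>0$.

\begin{lemma}[Trapping]\label{L3}
Let $\Delta>0$. There are $\vartheta_0,C>0$ with the following property. Suppose that $z(T)\in\Omega^N$ and that signs $s_i=\pm1$ satisfy
\[
\|z(T)-sp\|+|\av s|+\lambda\le\vartheta\le\vartheta_0 .
\]
Then $D_i=\sup_{t\ge T}|z_i(t)-s_ip|$ satisfies $\av D\le C\vartheta$.
\end{lemma}

\begin{proof}
Since $J+gI$ is stable, there are a Euclidean norm on $\mathbb R^2$, a radius $r_0$ and a rate $\rho>g$ such that $F$ contracts at rate $\rho$ on the balls of radius $r_0$ about $\pm p$. We use this norm and put $k=g/\rho<1$. First let $D_i$ be the supremum over $[T,t]$ only, and set
\[
Y_i=|z_i(T)-s_ip|+k|p|\,|(Ps)_i|+k(PD)_i .
\]
While $z_i$ lies in its ball,
\[
\tfrac d{dt}|z_i-s_ip|\le-\rho|z_i-s_ip|+g|(Pz)_i| .
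\]
So $Y_i<r_0$ implies $D_i\le Y_i$. In all cases $D_i\le C$, by Lemma~\ref{L1}.

We have $\|Ps\|\le|\av s|+\lambda$ and $\|PD-\av D\|\le C\lambda$. Hence $\|Y-k\av D\|\le C\vartheta$. If $\av D\le r_0/2$, Chebyshev's inequality shows that the nodes with $Y_i\ge r_0$ have total weight at most $C\vartheta^2$. Then $\av D\le k\av D+C\vartheta$, that is, $\av D\le C\vartheta/(1-k)$. The quantity $\av D$ is continuous in $t$ and starts below $C\vartheta$. For small $\vartheta_0$ it therefore never reaches $r_0/2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}

Convergence is Lemma~\ref{L1}(b).

(i) Fix a small $\vartheta$, and choose $T$ with $\E|\varphi_TZ-S(Z)p|^2\le\vartheta^2/100$. Put $s_i=S(Z_i)$. Gronwall's inequality on $\Omega$ gives
\[
\|z(T)-\varphi_TZ\|\le C_T\Big(\lambda+\sup_{t\le T}|\av{\varphi_tZ}|\Big).
\]
The variables $\varphi_tZ_i$ and $s_i$ are bounded, and they are centred because $F$ is odd and $R=-R$. Apply Hoeffding's inequality to $\av s$, to $\|\varphi_TZ-sp\|^2$, and to $\av{\varphi_tZ}$ on a fixed fine grid of times. For small $\lambda_0$, the hypothesis of Lemma~\ref{L3} then holds with probability at least $1-Ce^{-cN_{\rm eff}}$. On this event $\av D\le C\vartheta$ and $|\av s|\le\vartheta$, so the limit has coordinates $x_i$ of both signs.

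(ii) Here $\Delta<0<a_0$, and the origin is not weakly stable. By Lemma~\ref{L1} and the symmetry $z\mapsto-z$, it is enough to show that for small $\lambda$ the NHSS are the only weakly stable equilibria. Suppose not, and take a sequence of graphs with $\lambda\to0$, each carrying another weakly stable equilibrium $x$.

These equilibria are uniformly bounded. Along a subsequence, the law of $x_i$ under $\pi$ converges to a measure $\nu$. By \eqref{B}, and by testing weak stability on the vectors $f(x_i)$ with $f$ continuous, $\nu$ satisfies the hypotheses of Lemma~\ref{L2}. Since $\Delta<0$, it is a point mass at some $m$. We have $m^3=a_0m$, and \eqref{stab} gives $3m^2\ge a_0$. So we may assume $m=\alpha$.

Put $e=x-\alpha$ and $k_i=x_i^2+\alpha x_i+\alpha^2-a$. Then $k_i\ge(3\kappa-a)/4>0$, because $\kappa>\max\{2a,0\}$. From $x^3-\alpha^3=Be$, \eqref{B} and the Cauchy-Schwarz inequality,
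\[
\av{ke^2}\le\kappa\av e^2+C\lambda\|e\|^2\le\big(\kappa\av{1/k}+C\lambda\big)\av{ke^2}.
\]
The bracket tends to $\kappa/(2a_0+\kappa)<1$. So eventually $e=0$, which is a contradiction.

(iii) An equilibrium satisfies $\av{x^4}=\av{x\,Bx}\le a_0\|x\|^2\le0$, so it is the origin. \qed

\subsection*{Estimates near the separatrix}

From now on the graph is complete and $\epsilon=\epsilon_N\to\epsilon_*\in(\eHB,\ePB]$. In particular $a>0$. For each $\delta>0$ and large $N$,
\begin{equation}\label{Jg}
|e^{(J+gI)t}|\le C_\delta e^{\delta t/2}\qquad(t\ge0).
\end{equation}
Stable manifolds depend smoothly on parameters, so the constructions and constants below are uniform for $\epsilon$ near $\epsilon_*$. All forcings take values in $g\Omega$.

The flow $\varphi_t$ is that of $\ddot x+\gamma\dot x=ax-x^3$. Its energy $\dot x^2/2+x^4/4-ax^2/2$ decreases strictly off the three equilibria. No equilibrium has positive energy, so both branches of $\Sigma$ go to infinity in backward time. Thus $\Sigma$ is a properly embedded smooth curve, with finite length in $\Omega$. The two unstable branches of the saddle have negative energy and end at $p$ and $-p$. So $S$ changes sign across $\Sigma$.

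Fix small balls $U_\pm\subset\Omega$ about $\pm p$, in a Euclidean norm for which $F$ contracts uniformly on the balls of twice the radius. Let $U=U_+\cup U_-$. A sufficiently small forcing keeps a solution in $U_\pm$.

Choose a smooth function $h$ near $\Omega$ with $|h|\le1$ and $\operatorname{sign}h=S$, equal to the signed distance near $\Sigma$ and to $\pm1$ on $U_\pm$. Since $F$ is tangent to $\Sigma$, we have $F\cdot\nabla h=\Lambda h$ with $\Lambda$ smooth. Moreover $\Lambda=0$ on $U$, and $\Lambda(0)>0$ is the unstable eigenvalue of the saddle. Hence
\[
h(\varphi_tz)=\Theta_t(z)h(z),\qquad \Theta_t(z)=\exp\int_0^t\Lambda(\varphi_\tau z)\,d\tau .
\]

\begin{lemma}\label{L4}
Let $z,z'\in\Omega$, $t\ge0$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] We have $c\le\Theta_t(z)\le\min\{e^{Ct},1/|h(z)|\}$. If $\varphi_tz\notin U$, then $\Theta_t(z)\ge ce^{ct}$. Also $|\varphi_tz-S(z)p|\le Ce^{-ct}/|h(z)|$.
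\item[(b)] $|D\varphi_t(z)|\le C_\delta e^{-c_\delta t}\,\Theta_t(z)^{1+\delta}$.
\item[(c)] If $|z'-z|+\sup_{[0,t]}|u|\le\eta$, then $|\Phi^u_tz'-\varphi_tz|\le C_\delta\min\{1,\eta|h(z)|^{-1-\delta}\}$.
\item[(d)] If a random point $Y\in\Omega$ has density at most $1/|R|$, then for $0<r\le1$
\[
\PP\big(\varphi_tY\notin U,\ |h(\varphi_tY)|\le r\big)\le Ce^{-ct}r,\qquad \E|\varphi_tY-S(Y)p|\le Ce^{-ct}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any neighbourhood of the three equilibria. By compactness, a point of $\Omega$ outside it loses a definite amount of energy in unit time. So orbits in $\Omega$ spend a uniformly bounded time outside it.

(a) We have $\Lambda\ge\Lambda(0)/2$ near the saddle and $\Lambda=0$ on the invariant set $U$. This gives the lower bounds on $\Theta_t$, and the upper bounds are clear. It follows that the orbit enters $U$ by time $C+C\log(1/|h(z)|)$, after which it converges exponentially. Decreasing $c$ if necessary gives the last bound.

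(b) Choose a Riemannian metric whose largest instantaneous stretching rate $\Lambda_1$ satisfies $\Lambda_1(0)=\Lambda(0)$ and $\Lambda_1(\pm p)<0$. For small $c_\delta$, the function $\Lambda_1-(1+\delta)\Lambda+c_\delta$ is negative near all three equilibria. Its integral along any orbit is therefore bounded above.

(c) The difference $e(t)=\Phi_t^uz'-\varphi_tz$ satisfies
\[
e(t)=D\varphi_t(z)e(0)+\int_0^tD\varphi_{t-\tau}(\varphi_\tau z)\big[u(\tau)+O(|e(\tau)|^2)\big]d\tau .
\]
Let $X=\sup_{\tau\le t}|e(\tau)|/\Theta_\tau(z)^{1+\delta}$. By (a), (b) and the identity $\Theta_{t-\tau}(\varphi_\tau z)=\Theta_t(z)/\Theta_\tau(z)$,
\[
X\le C_\delta\big(\eta+X^2|h(z)|^{-1-\delta}\big).
\]
If $\eta|h(z)|^{-1-\delta}$ is small enough, continuity in $t$ gives $X\le2C_\delta\eta$, and the claim follows. Otherwise it follows from the boundedness of $\Omega$.

(d) Combine (a) with $\PP(|h(Y)|\le r)\le Cr$.
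\end{proof}

We shall also use the following consequence of comparison with the uniform law. If $0\le X\le1$ and an event $\mathcal A$ satisfy $\PP(X\le r,\ \mathcal A)\le\vartheta r$ for all $r\le1$, then for $0<\eta\le1$
\begin{equation}\label{int}
\E\big[\min\{1,\eta X^{-1-\delta}\};\mathcal A\big]\le\vartheta\int_0^1\min\{1,\eta r^{-1-\delta}\}\,dr\le C_\delta\,\vartheta\,\eta^{1-\delta}.
\end{equation}

\begin{lemma}[Linear response]\label{L5}
(a) If $V(t)=f(t)+g\int_0^tK(t,\tau)V(\tau)\,d\tau$ on an interval starting at $0$, then on that interval
\[
\sup e^{-\delta t}|V|\le C_\delta\sup e^{-\delta t}|f| .
\]

(b) We have $|w(t)|\le Ce^{-ct}$. Suppose that $e^{CT_1}\sup_{[0,T_1]}|u|\le\iota\le1$, with $C$ large enough. Then $\varphi_{-T_1}\Phi^u_{T_1}Z$ lies in $\Omega$ and has density at most $1/|R|$. Moreover $G(u):=\E\,S(\Phi^u_{T_1}Z)$ satisfies
\begin{equation}\label{flux}
\Big|G(u)-\int_0^{T_1}w\cdot u\,dt\Big|\le o(1)\int_0^{T_1}e^{-ct}|u|\,dt ,
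\end{equation}
where $o(1)\to0$ as $\iota\to0$ and $\epsilon\to\epsilon_*$, uniformly in $u$ and $T_1$.

(c) The function $\psi$ is bounded and odd, $\sigma>0$, and $\sigma$ is continuous in $\epsilon$ at $\epsilon_*$.
\end{lemma}

\begin{proof}
(a) For $z\in U$ and all $t\ge0$, variation of constants gives $|D\varphi_t(z)-e^{Jt}|\le C|z-S(z)p|$. For $z\notin U$, Lemma~\ref{L4} gives
\[
|D\varphi_t(z)|\le C_\delta\min\{e^{Ct},1/|h(z)|\}^{1+\delta}.
\]
Average these bounds over $z=\varphi_\tau Z$, using Lemma~\ref{L4}(d). After renaming $\delta$ we obtain
\[
|K(t,\tau)-e^{J(t-\tau)}|\le C_\delta e^{-c\tau+\delta(t-\tau)} .
\]
For any function $f_1$,
\begin{equation}\label{res}
V=f_1+g\int_0^te^{J(t-\tau)}V\,d\tau\quad\Longrightarrow\quad V=f_1+g\int_0^te^{(J+gI)(t-\tau)}f_1\,d\tau .
\end{equation}
Apply this with $f_1=f+g\int_0^t(K-e^{J(t-\tau)})V\,d\tau$. By \eqref{Jg},
\[
e^{-\delta t}|V(t)|\le C_\delta\sup e^{-\delta\tau}|f|+C_\delta\int_0^te^{-c\tau}e^{-\delta\tau}|V(\tau)|\,d\tau .
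\]
Gronwall's inequality proves (a).

(b) Let $H_t=\varphi_{-t}\circ\Phi_t^u$. Since $\operatorname{div}F=-\gamma$ is constant, $H_t$ preserves area. It solves $\partial_tH_t=D\varphi_t(H_t)^{-1}u(t)$, so for $t\le T_1$ it moves the points of $R$ by at most $\iota$. This proves the claim about the density. It also shows that $H_tR$ and $R$ differ only within distance $\iota$ of $\partial R$, because the moving boundary crosses no other points.

Let $\varrho^u_t$ be the density of $\Phi^u_tZ$. The continuity equation and the tangency of $F$ to $\Sigma$ give
\[
G(u)=2\int_0^{T_1}\!\!\int_\Sigma\varrho^u_t\,u\cdot\mathbf n\,d\ell\,dt .
\]
This identity holds first for smooth even initial densities, and then for ours by bounded pointwise approximation. On $\Sigma$, the map $\varphi_t$ multiplies normal distances by $\Theta_t$ and areas by $e^{-\gamma t}$. So it multiplies arc length by $e^{-\gamma t}/\Theta_t$, and
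\[
2\int_\Sigma\varrho_t^u\,\mathbf n\,d\ell=\frac2{|R|}\int_{\Sigma\cap H_tR}\frac{\mathbf n(\varphi_tz)}{\Theta_t(z)}\,d\ell(z).
\]
For $u=0$ this is $w(t)$. On $\Sigma\cap\Omega$ we have $\Theta_t\ge ce^{ct}$, which gives the bound on $w$. It also gives \eqref{flux}, with $o(1)$ replaced by a constant times the length of the part of $\Sigma$ within $\iota$ of $\partial R$. The field $F$ is tangent to $\partial R$ at only finitely many points. So $\Sigma\cap\partial R$ is countable, and this length tends to zero.

(c) By (a), $|V_z(t)|\le C_\delta e^{\delta t}$. Taking $\delta<c$, we see that $\psi-S$ is bounded and continuous in $z$. It is odd because $\varphi_t$ is odd. Thus $\psi$ jumps by $2$ across $\Sigma$, which passes through the interior of $R$, and so $\sigma>0$. As $\epsilon\to\epsilon_*$, the quantities $\varphi_t$, $K$ and $w$ converge pointwise, and $S$ converges almost everywhere. For $w$ this uses that $\Sigma\cap\partial R$ has zero length. Dominated convergence gives the continuity of $\sigma$.
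\end{proof}

\subsection*{The choice of wells}

Let $M=\av z$ be the mean field, so that $z_i(t)=\Phi^u_tZ_i$ with $u=gM$. We write w.h.p.\ for ``with probability tending to one''.

\begin{proposition}\label{P}
There are $\beta>0$, a time $T=O(\log N)$ and random signs $s_i$ with the following properties.
\begin{enumerate}
\item[(a)] The imbalance $q=\av s$ satisfies $\sqrt Nq\Rightarrow\mathcal N(0,\sigma(\epsilon_*)^2)$.
\item[(b)] W.h.p., $|M(T)|\le N^{-5/12}$, and all but $N^{1/2-\beta}$ of the units are \emph{regular}. A regular unit satisfies $|z_i(T)-s_ip|\le N^{-5/12}$, and two regular units of equal sign are within $1/N$ of each other at time $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_1=c_1\log N$. Finitely many factors of the form $e^{CT_1}$ occur below, with $C$ independent of $c_1$ and $\delta$. Fix $c_1<1/2$ so small that each of them is at most $N^{0.01}$. The exponent $\delta$ is chosen last.

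\medskip\noindent\emph{Step 1: the mean field up to time $T_1$.}
Put $\xi(t)=\av{\varphi_tZ}$ and $K_N(t,\tau)=\av{D\varphi_{t-\tau}(\varphi_\tau Z)}$. Hoeffding's inequality on a time grid of polynomial size shows that w.h.p.
\[
\sup_{t\le\log^2N}|\xi(t)|\le N^{-1/2}\log N,\qquad \sup_{\tau\le t\le T_1}|K_N-K|\le N^{-0.48}.
\]
We work on this event. Gronwall's inequality gives $|M|\le N^{-0.48}$ on $[0,T_1]$. Expanding $\Phi^u_t$ to first order in $u$ and averaging over the units, we get
\[
M(t)=\xi(t)+g\int_0^tK(t,\tau)M(\tau)\,d\tau+O(N^{-0.94}).
\]
Let $\widehat M=N^{-1}\sum_iV_{Z_i}$, which solves this equation without the error term. By Lemma~\ref{L5}(a),
\begin{equation}\label{early}
|M-\widehat M|\le N^{-0.9},\qquad |M|\le N^{-1/2+\delta}\qquad\text{on }[0,T_1].
\end{equation}
The $V_{Z_i}$ are independent and centred, so also $\E|\widehat M(t)|\le C_\delta e^{\delta t}N^{-1/2}$ for all $t\ge0$.

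\medskip\noindent\emph{Step 2: the imbalance.}
We use a cavity argument, in which the influence of one initial datum is removed (compare \cite{due}). For a set $I$ of indices, let $u^I$ be the forcing $gM$ produced by the network when the data $Z_i$, $i\in I$, are replaced by $0$. It is independent of those data. By Gronwall's inequality, adding one index to $I$ changes $u^I$ by at most $N^{-0.99}$ on $[0,T_1]$. Define
\[
\zeta_i=\Phi^{u^{\{i\}}}_{T_1}Z_i,\qquad s_i=S(\zeta_i).
\]
Then $|z_i(T_1)-\zeta_i|\le N^{-0.98}$.

A change of size $N^{-0.99}$ in a forcing $v$ can alter $S(\Phi^v_{T_1}z)$ only if $z$ lies in
\[
\mathcal A(v)=\{z\in R:\ |h(\Phi_{T_1}^vz)|\le N^{-0.97}\}.
\]
The density of $\Phi^v_{T_1}Z$ is at most $e^{\gamma T_1}/|R|$, so $\PP(Z\in\mathcal A(v))\le N^{-0.95}$. In particular, such a change alters $G(v)$ by at most $2N^{-0.95}$.

For $i\in I$ put
\[
X_i^I=S(\Phi^{u^I}_{T_1}Z_i)-S(Z_i)-G(u^I).
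\]
This variable is centred conditionally on all the data other than $Z_i$. For $i\ne j$, the variable $X_i^{\{i,j\}}$ does not depend on $Z_j$. Therefore
\[
\E\,X_i^{\{i\}}X_j^{\{j\}}=\E\big(X_i^{\{i\}}-X_i^{\{i,j\}}\big)\big(X_j^{\{j\}}-X_j^{\{i,j\}}\big).
\]
The first factor on the right is bounded in modulus by $2\cdot\mathbf 1\{Z_i\in\mathcal A(u^{\{i,j\}})\}+2N^{-0.95}$, and the second by the same expression with $Z_j$. Given the other data, these two bounds are independent. So the covariance is at most $16N^{-1.9}$ in modulus.

Next, \eqref{early} and Lemma~\ref{L4}(c) give $\PP(s_i\ne S(Z_i))\to0$, so $\E(X_i^{\{i\}})^2\to0$. It follows that $N^{-1}\sum_iX_i^{\{i\}}=o_{\PP}(N^{-1/2})$. Since $|G(u^{\{i\}})-G(u)|\le2N^{-0.95}$, we obtain
\[
q=\av{S(Z)}+G(u)+o_{\PP}(N^{-1/2}).
\]
By \eqref{flux}, \eqref{early} and the bound on $\E|\widehat M|$,
\[
G(u)=g\int_0^\infty w\cdot\widehat M\,dt+o_{\PP}(N^{-1/2}).
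\]
Hence $q=N^{-1}\sum_i\psi(Z_i)+o_{\PP}(N^{-1/2})$. Part (a) follows from Lemma~\ref{L5}(c) and the central limit theorem for bounded triangular arrays.

\medskip\noindent\emph{Step 3: the mean field after time $T_1$.}
Let $\mathcal G_i$ be the event that $|u^{\{i\}}|\le CN^{-1/2+\delta}$ on $[0,T_1]$. It is independent of $Z_i$, and by \eqref{early} all the $\mathcal G_i$ hold w.h.p. On $\mathcal G_i$, Lemma~\ref{L5}(b) allows us to apply Lemma~\ref{L4}(d) conditionally on the other data. So for some $\beta\in(0,0.01)$ independent of $\delta$, and all $r\le1$,
\begin{equation}\label{slow}
\PP\big(\zeta_i\notin U,\ |h(\zeta_i)|\le r,\ \mathcal G_i\big)\le CN^{-4\beta}r,\qquad
\E\big[|\zeta_i-s_ip|;\mathcal G_i\big]\le CN^{-4\beta}.
\end{equation}
Put $\eta=N^{-1/2+\beta}$ and $T=C_*\log N$, where $C_*$ is fixed in Step 4 independently of $\delta$. We show that w.h.p.\ $|M|<\eta$ on $[T_1,T]$.

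As long as $|M|\le\eta$,
\[
\Big|z_i(t)-\varphi_{t-T_1}\zeta_i-g\int_{T_1}^te^{J(t-\tau)}M\,d\tau\Big|\le C_\delta(E_i+N^{-0.98}),
\]
where
\[
E_i=\begin{cases}\eta\,(|\zeta_i-s_ip|+\eta),&\zeta_i\in U,\\ \min\{1,\eta|h(\zeta_i)|^{-1-\delta}\},&\zeta_i\notin U.\end{cases}
\]
The first case is variation of constants about the sink. The second is Lemma~\ref{L4}(c), since the integral is $O(\eta)$. By \eqref{int} and \eqref{slow}, $\E[E_i;\mathcal G_i]\le C_\delta N^{-1/2-2\beta}$ when $\delta<\beta$.

The point $\varphi_{t-T_1}\zeta_i$ is the image of $Z_i$ under the forcing $u^{\{i\}}\mathbf 1_{[0,T_1]}$. So on $\mathcal G_i$, Lemma~\ref{L4}(c) gives
\[
\sup_{t\ge T_1}|\varphi_{t-T_1}\zeta_i-\varphi_tZ_i|\le C_\delta\min\{1,N^{-1/2+\delta}|h(Z_i)|^{-1-\delta}\}.
\]
By \eqref{int}, the right side has mean at most $C_\delta N^{-1/2+3\delta/2}$.

These error bounds do not depend on $t$. Average over $i$, and use Markov's inequality and the bound on $\xi$. W.h.p., up to the first time in $[T_1,T]$ at which $|M|=\eta$,
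\[
\Big|M(t)-g\int_{T_1}^te^{J(t-\tau)}M\,d\tau\Big|\le N^{-1/2+2\delta}.
\]
By \eqref{res} and \eqref{Jg}, $|M(t)|\le C_\delta N^{-1/2+(2+C_*)\delta}$. Choose $\delta<\beta/(2+C_*)$. Then $|M|\le\eta/2$ for large $N$, so the value $\eta$ is never reached.

\medskip\noindent\emph{Step 4: regular units.}
Declare unit $i$ regular if $|h(\zeta_i)|\ge N^{-1/2+2\beta}$. By \eqref{slow} and Markov's inequality, w.h.p.\ at most $N^{1/2-\beta}$ units are not regular. For a regular unit, Lemma~\ref{L4}(c) gives
\[
|z_i(t)-\varphi_{t-T_1}\zeta_i|\le C_\delta N^{-\beta+\delta/2}\to0\qquad\text{on }[T_1,T].
\]
By Lemma~\ref{L4}(a), the unit lies in $U_{s_i}$ at time $T_1+C\log N$. There $F$ contracts, and all units feel the same forcing, of size $O(\eta)$. After a further time $C\log N$, the unit is within $C\eta\le N^{-5/12}$ of $s_ip$, and within $1/N$ of every regular unit of the same sign. These two waiting times determine $C_*$, and neither depends on $\delta$.
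\end{proof}

\subsection*{Proof of Theorem~\ref{T2}}

The bounds on $\sigma$ are in Lemma~\ref{L5}(c). By Proposition~\ref{P}, w.h.p.\ Lemma~\ref{L3} applies at time $T$ with $\vartheta=o(1)$. Hence
\[
\sup_{t\ge T}|M|\le\av D+|q|\,|p|=o(1).
\]
Every regular unit therefore stays in $U_{s_i}$ forever, and $|q_\infty-q|\le2N^{-1/2-\beta}$. The theorem follows from Proposition~\ref{P}(a). \qed

\subsection*{Proof of Theorem~\ref{T3}}

The origin is not weakly stable, so the formula for $\BS_\pm$ follows from Lemma~\ref{L1} and symmetry.

Put $\omega=N^{-1/6}$, so that $\Delta=(\theta+o(1))\omega^2$. We work on the event of Proposition~\ref{P}(b). Since $q/\omega^3$ is tight, we may also assume $q=O(\omega^3)$. Fix $r_1>0$ so small that the regular units stay in their balls $U_\pm$ while $|M|\le r_1$. Let $t^*\le\infty$ be the first time after $T$ at which $|M|=r_1$. Up to time $t^*$, regular units of equal sign remain within $C/N$ of each other.

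Choose one regular unit of each sign, and write their $x$-coordinates as $n\pm d$. Let $m=\av x$. The irregular units form a fraction $o(\omega^3)$ of the network, so up to time $t^*$
\begin{equation}\label{mom}
m=n+qd+o(\omega^3),\qquad \av{x^3}=n^3+3nd^2+q(d^3+3n^2d)+o(\omega^3).
\end{equation}
Averaging \eqref{second}, and subtracting the equations of the two chosen units, gives the exact equations
\begin{equation}\label{md}
\ddot m+\gamma_0\dot m=a_0m-\av{x^3},\qquad \ddot d+\gamma\dot d=d\,(a-d^2-3n^2).
\end{equation}
At time $T$, the quantities $m$, $\dot m$, $d-\sqrt a$ and $\dot d$ are all $O(\omega^{5/2})$. Put $q_c=(\theta_+/6a)^{3/2}\omega^3$, and fix a small $\chi>0$.

\medskip\noindent\emph{A small imbalance leads to OD.}
Suppose $\theta>0$ and $|q|\le(1-\chi)q_c$. Put $m_c=\omega\sqrt{\theta/24}$. We consider times $t\ge T$ up to the first at which $|m|=2m_c$ or $t=t^*$. Then $n=O(\omega)$, and \eqref{mom} and \eqref{md} give
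\begin{equation}\label{meq}
\ddot m+\gamma_0\dot m=a_0m-m^3-3md^2+2qd^3+o(\omega^3).
\end{equation}
The equation for $d$ is an $O(\omega^2)$ perturbation of one with a linearly stable rest point at $\sqrt a$. Hence $d-\sqrt a=O(\omega^2)$. Since $a_0-3a=-\Delta$, the right side of \eqref{meq} is $O(\omega^3)$. It follows that $\dot m=O(\omega^{5/2})$.

Now let $d_*=\sqrt{a-3m^2}$. Then $\dot d_*=O(\omega^{7/2})$, and
\[
d\,(a-d^2-3n^2)=-2a(d-d_*)+O(\omega^4).
\]
So the pair $(d-d_*,\dot d)$ solves a stable linear system with forcing $O(\omega^{7/2})$ and initial value $O(\omega^{5/2})$. Thus $d^2=a-3m^2+O(\omega^{5/2})$. Insert this in \eqref{meq}. The variable $\tilde m=m+\dot m/\gamma_0=m+o(\omega)$ then satisfies
\[
\gamma_0\dot{\tilde m}=-\Delta\tilde m+8\tilde m^3+2a^{3/2}q+o(\omega^3).
\]
We have $-\theta\omega^2m_c+8m_c^3=-2a^{3/2}q_c$. For large $N$, the right side is therefore negative at $\tilde m=m_c$ and positive at $\tilde m=-m_c$. So $|\tilde m|\le m_c$ and $M=(m,\dot m+\mu m)=O(\omega)$. Neither stopping condition is ever met. The regular units stay in both balls forever, and the limit is an OD state.

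\medskip\noindent\emph{A large imbalance excludes OD.}
Suppose $|q|\ge q_c+\chi\omega^3$, and suppose that the limit is inhomogeneous. Almost surely it is weakly stable, so Lemma~\ref{L2} applies to its empirical distribution. That lemma shows that $|q_\infty|\le q_c+o(\omega^3)$ and that the limiting energy is $-a^2/4+o(1)$. If $t^*=\infty$, then $q_\infty=q+o(\omega^3)$, a contradiction. So $t^*$ is finite.

The energy at time $T$ is also $-a^2/4+o(1)$. Hence $\int_T^\infty\|\dot x\|^2dt=o(1)$. On $\Omega^N$ the first three time derivatives of each $x_i$ are bounded uniformly in $N$, so
\[
\sup_{t\ge T}\big(\|\dot x\|+\|\ddot x\|\big)=o(1).
\]
At time $t^*$, each of the two chosen units shares its velocity and acceleration, up to $O(1/N)$, with about half of the network. So $\dot m,\ddot m,\dot d,\ddot d$ are all $o(1)$ at that time. Since $d$ is bounded away from zero, \eqref{mom} and \eqref{md} give $d^2=a-3m^2+o(1)$, and then $8m^3=o(1)$. Thus $M(t^*)=o(1)$, which contradicts $|M(t^*)|=r_1$.

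\medskip
Letting $N\to\infty$ and then $\chi\to0$, Proposition~\ref{P}(a) gives
\[
\BS_{OD}\to\PP\big(|\mathcal N(0,\sigma^2)|\le(\theta_+/6a)^{3/2}\big),
\]
which is \eqref{erf}. \qed

\end{document}
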